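# NON-ABELIAN SUPERCONDUCTORS WITH ARBITRARY INTERNAL GEOMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The minimal BPS vortex of a color-flavor locked $U(N)$ theory has orientational moduli in $\mathbf{CP}^{N-1}$. We show that any complex projective variety can take the place of $\mathbf{CP}^{N-1}$. The models are four-dimensional $\mathcal N=2$ $U(N)$ gauge theories with $N$ fundamental and several symmetric-tensor hypermultiplets. The tensor condensates define quadrics in $\mathbf{CP}^{N-1}$, and a unit vortex exists exactly when its orientation lies on their intersection $X$. We classify all unit vortices, prove their existence for arbitrary gauge couplings, and find that the exponentially localized ones form $\mathbf C\times X$. Their worldsheet metric is given by a formula at the vortex core. It is Kähler, with class $2\pi/g_2^2$ times the hyperplane class. Up to scale, these metrics approximate every Kähler metric in an integral class. In particular there are non-abelian vortices whose internal space is a K3 surface or a compact Calabi–Yau threefold, with a metric arbitrarily close to Ricci-flat.

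## 1. Internal spaces of non-abelian vortices

In the superconductors reviewed by Konishi [1], a vortex breaks an exact color-flavor symmetry of the vacuum and so acquires orientational zero modes. The following internal spaces have been found.

1. For low-energy gauge group $U(N)$, the minimal vortex has moduli $\mathbf{CP}^{N-1}$ [2, 3].
2. For gauge group $U(1)\times G'$ one obtains other Hermitian symmetric spaces, such as $SO(2N)/U(N)$, $USp(2N)/U(N)$ and the quadric [4, 5].
3. Coincident vortices of higher winding give Grassmannians, flag manifolds, and singular spaces containing them [6, 7, 8].
4. Extra flavors add non-normalizable size moduli [9]. For $U(2)$ with four flavors the total space is the conifold, a non-compact Calabi–Yau space [10].

We know of no example in which the internal space is a compact Calabi–Yau manifold or a variety of general type. Three questions arise. Do orientational moduli need a symmetry at all? Which spaces can occur? Which metrics can they carry?

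We show that no symmetry is needed, that every projective variety occurs already at unit flux, and that the metrics are dense in every polarization.

Several ingredients come from earlier work. We use the moduli matrix [11], and regularity of holomorphic fields constrains it much as in [4]. Vortices based at a chosen Higgs vacuum are discussed in [12]. Algebraically, our $X$ is a Hessenberg variety of the kind found inside generalized affine Springer fibers [13]. The idea that such a linear-algebra problem can produce every variety is suggested by Reineke's theorem on quiver Grassmannians [14].

The existence theorem of [15] assumes a proper moment map, which fails for our hypermultiplets. We therefore give a direct proof, using a maximum principle of Donaldson's type [16]. The calculation of the metric follows the localization method of [17].

## 2. The model

### 2.1 Fields and Bogomolny equations

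Take an $\mathcal N=2$ theory with gauge group $U(N)$, $N\ge2$, and Fayet–Iliopoulos parameter $\xi>0$. It has $N$ fundamental hypermultiplets and $M$ hypermultiplets in $\mathrm{Sym}^2\overline{\mathbf N}\otimes\det$, all massless. We collect their scalars in
$$\Phi=(H,\,S_a,\,\tilde H,\,\tilde S_a),\qquad a=1,\dots,M .$$
All entries are $N\times N$ matrices, and $S_a,\tilde S_a$ are symmetric. An element $g\in GL(N,\mathbf C)$ acts by
$$g\cdot\Phi=\Big(gH,\ \ (\det g)\,g^{-T}S_a\,g^{-1},\ \ \tilde Hg^{-1},\ \ (\det g)^{-1}g\,\tilde S_a\,g^T\Big). \tag{2.1}$$
We write $u\Phi$ for the action of the Lie algebra and $(\cdot,\cdot)$ for the standard Hermitian product on the scalars. The flavor group $SU(N)$ acts by $H\to HU$, $\tilde H\to U^{-1}\tilde H$. The adjoint scalar is consistently set to zero.

The $D$-term $\mu$ and the $F$-term $\mu_c$ are given by
$$\mathrm{tr}(\mu u)=(\Phi,u\Phi)-\xi\,\mathrm{tr}\,u,\qquad 
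\mu_c=H\tilde H+\sum_a\big(\mathrm{tr}(\tilde S_aS_a)\,\mathbf 1-2\tilde S_aS_a\big).$$
Let $\Gamma$ multiply the trace part of a matrix by $g_1^2$ and the traceless part by $g_2^2$. For gauge-algebra matrices put $\langle u,w\rangle=\mathrm{tr}(u^\dagger\Gamma^{-1}w)$ and $|u|^2=\langle u,u\rangle$. With $D_i=\partial_i-iA_i$, $B=F_{12}$ and $z=x^1+ix^2=\rho e^{i\theta}$, the tension is
$$T=\int d^2x\,\Big[\tfrac12|B|^2+|D_i\Phi|^2+\tfrac12|\Gamma\mu|^2+2|\Gamma\mu_c|^2\Big].$$
Up to a boundary term this equals
$$\int d^2x\,\Big[\tfrac12|B+\Gamma\mu|^2+4|D_{\bar z}\Phi|^2+2|\Gamma\mu_c|^2+\xi\,\mathrm{tr}B\Big]. \tag{2.2}$$
The BPS equations are therefore
$$D_{\bar z}\Phi=0,\qquad \mathcal E\equiv B+\Gamma\mu=0,\qquad \mu_c=0. \tag{2.3}$$
For $M=0$ and $\tilde H=0$ they are the equations of [1, 2], up to normalization.

The theory is vector-like, hence free of gauge anomalies. The one-loop coefficient of its $SU(N)$ factor is
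$$b_0=N-M(N+2). \tag{2.4}$$
For $M\ge1$ it is infrared free. As in [1, 2], a semiclassical treatment is then appropriate at low energies.

### 2.2 Higgs vacua

Wherever $H$ is invertible, define the dressed field
$$\Psi=H^{-1}\cdot\Phi=(\mathbf 1,\ \sigma_a,\ \tilde HH,\ \tilde\sigma_a),\qquad 
\sigma_a=\frac{H^TS_aH}{\det H},\quad \tilde\sigma_a=(\det H)\,H^{-1}\tilde S_aH^{-T}. \tag{2.5}$$
It is invariant under $GL(N,\mathbf C)$.

For each $\Psi$ with first entry $\mathbf 1$ there is a unique positive Hermitian matrix $\gamma(\Psi)$ such that $\mu(\gamma\cdot\Psi)=0$, and it depends smoothly on $\Psi$. To see this, consider
$$f(g)=|g\cdot\Psi|^2-\xi\log\det g^\dagger g$$
on $U(N)\backslash GL(N,\mathbf C)$. It is proper, since it is at least $\mathrm{tr}\,g^\dagger g-\xi\log\det g^\dagger g$. Along a geodesic $e^{\tau u}g$, with $u\neq0$ Hermitian and $\Phi=e^{\tau u}g\cdot\Psi$, we have $f'=2\,\mathrm{tr}(\mu u)$ and $f''=4|u\Phi|^2>0$. So $f$ has exactly one critical point, and that point is nondegenerate.

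Any symmetric matrices $s=(s_1,\dots,s_M)$ thus define a supersymmetric vacuum
$$v_s=\gamma_s\cdot\Psi_s,\qquad \Psi_s=(\mathbf 1,s_a,0,0),\qquad \gamma_s=\gamma(\Psi_s).$$
The gauge group is completely broken in it. The choice $s=0$ is the color-flavor locked vacuum $H=\sqrt\xi\,\mathbf 1$. To the vacuum $v_s$ we associate the variety
$$X=\{[n]\in\mathbf{CP}^{N-1}:\ n^Ts_a\,n=0,\ \ a=1,\dots,M\}. \tag{2.6}$$

## 3. Vortices with internal space $X$

### 3.1 Results

A *unit vortex* in the vacuum $v_s$ is a smooth solution of (2.3) on the plane such that:

- $\Phi$ approaches the gauge orbit of $v_s$ as $\rho\to\infty$, that is, $\Psi\to\Psi_s$ and $H^\dagger H\to\gamma_s^2$;
- $\det H$ winds once at infinity.

No rotational symmetry is assumed.

**Theorem 1.** *Let $g_1,g_2,\xi>0$ and $s$ be arbitrary.*

*(a) In a unit vortex, $\det H$ vanishes at exactly one point $z_0$. The kernel of $H(z_0)$ is a line $[n]$, and $[n]\in X$. Moreover*
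$$\Psi(z)=\Psi_s+\frac{(0,\ t_a,\ 0,\ p_a\,nn^T)}{z-z_0},\qquad t_a=t_a^T,\quad t_an=0,\quad \sum_ap_as_an=0. \tag{3.1}$$

*(b) For every $z_0\in\mathbf C$, every $[n]\in X$ and every residue allowed by (3.1), there is exactly one such vortex up to gauge transformations. Its tension is $2\pi\xi$.*

*(c) If the residue vanishes, the vortex approaches the vacuum exponentially. Otherwise it has a $1/\rho$ tail. Any variation that changes the residue is non-normalizable.*

We call the vortices with zero residue *local*. By Theorem 1 they form $\mathbf C\times X$.

Let $\omega_{FS}=\frac{i}{2\pi}\partial\bar\partial\log|n|^2$, which represents the hyperplane class, and let $\beta=2\pi/g_2^2$.

**Theorem 2.** *Let $X$ be smooth. The kinetic term of the orientational modes of the local vortex is a finite Kähler metric on $X$, given by (3.9) below. Its form $\omega=\frac i{2\pi}G_{I\bar J}\,dy^I\wedge d\bar y^{J}$ satisfies*
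$$[\omega]=\beta\,[\omega_{FS}|_X].$$
*If $s$ is replaced by $\epsilon s$, which does not change $X$, then $\omega\to\beta\,\omega_{FS}|_X$ in $C^\infty$ as $\epsilon\to0$.*

**Theorem 3.** *Every complex projective variety is the internal space $X$ of the local vortex for some $N$, $M$ and $s$. If the variety is smooth, every Kähler form on it in an integral class is a $C^\infty$ limit of constant multiples of worldsheet forms $\omega$.*

### 3.2 Which orientations are allowed

A complex gauge transformation $g(z,\bar z)$ acts by
$$\Phi\to g\cdot\Phi,\qquad D_{\bar z}\to gD_{\bar z}g^{-1},\qquad D_z\to g^{\dagger-1}D_zg^\dagger .$$
It preserves the first and third equations of (2.3). Holomorphic vector bundles on $\mathbf C$ are trivial. Hence every solution is the transform by some $g$ of $(A=0,\Phi^{hol})$, with $\Phi^{hol}$ entire.

Since $\det g$ has no winding, $\det H^{hol}$ has exactly one zero, and it is simple. The kernel of $H$ there is a line $[n]$. By a translation and a flavor rotation, under which $s_a\to U^Ts_aU$, we may assume $z_0=0$ and $n=e_1$.

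The first column of $H^{hol}$ now vanishes at $z=0$. Therefore
$$H^{hol}=V(z)\Lambda(z),\qquad \Lambda(z)=\mathrm{diag}(z,1,\dots,1),$$
with $V$ entire and invertible. We absorb $V$ in $g$, so that $\Psi=\Lambda^{-1}\cdot\Phi^{hol}$.

By (2.5), each component of $\Psi$ is an entire function times the following factor. Here $i,j\ge2$.

| | $(1,1)$ | $(1,j)$ | $(i,j)$ |
|---|---|---|---|
| $\sigma_a$ | $z$ | $1$ | $1/z$ |
| $\tilde\sigma_a$ | $1/z$ | $1$ | $z$ |

The entries of $\tilde HH$ have factor $z$ or $1$.

Every component has a finite limit at infinity, so Liouville's theorem applies. A component with factor $1$ is constant. One with factor $1/z$ is a constant plus a simple pole. One with factor $z$ vanishes identically.

The last case applies to $(\sigma_a)_{11}$, whose limit is $n^Ts_an$. Hence
$$n^Ts_a\,n=0\qquad(a=1,\dots,M).$$
This is the mechanism behind Theorem 1. One component of each tensor is wound negatively by the vortex, so that component cannot have a condensate.

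The other components give $\sigma_a=s_a+t_a/z$ with $t_ae_1=0$, together with $\tilde\sigma_a=p_ae_1e_1^T/z$ and $\tilde H=0$. Then
$$\mu_c(\Psi)=-\frac2z\,e_1\sum_ap_a\,e_1^Ts_a ,$$
which vanishes exactly when $\sum_a p_as_ae_1=0$. This proves Theorem 1(a).

Conversely, for such data $\Lambda\cdot\Psi(z)$ is a polynomial in $z$ with $\mu_c=0$. It remains to solve $\mathcal E=0$ in its complex gauge orbit.

### 3.3 Existence and uniqueness

**A differential inequality.** Transform a configuration by $e^{\tau u}$, with $u(z,\bar z)$ Hermitian. From $B=2[D_z,D_{\bar z}]$ one finds $d\mathcal E/d\tau=Lu$, where, pointwise for Hermitian $w$,
$$\langle w,Lu\rangle=-\langle w,D_iD_iu\rangle+2\,\mathrm{Re}\,(w\Phi,u\Phi). \tag{3.2}$$
Here $D_i$ and $\Phi$ are taken at time $\tau$. Put $w=u$ and integrate over $0\le\tau\le1$:
$$\tfrac12\Delta|u|^2=\int_0^1\big(|D_iu|^2+2|u\Phi|^2\big)\,d\tau-\langle u,\mathcal E_{\tau=1}-\mathcal E_{\tau=0}\rangle. \tag{3.3}$$

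Suppose $\mathcal E_{\tau=1}=0$, and denote the initial fields by $\Phi^0,\mathcal E^0$. Kato's inequality $|D_iu|\ge|\nabla|u||$ gives, wherever $u\ne0$,
$$\Delta|u|\ \ge\ 2\int_0^{|u|}|\hat u\,e^{\tau\hat u}\Phi^0|^2\,d\tau-|\mathcal E^0|,\qquad \hat u=u/|u|. \tag{3.4}$$
If $\Phi^0$ stays in a compact set on which $H$ is invertible, the first term on the right is at least $\kappa\min(|u|,1)$, for some $\kappa>0$.

**Uniqueness.** By Section 3.2, two vortices with the same data are related by a complex gauge transformation. After a unitary transformation it has the form $e^u$. Both vortices have $H^\dagger H\to\gamma_s^2$, so $u\to0$ at infinity. By (3.3), $|u|^2$ is subharmonic. Hence $u=0$.

**A reference configuration.** Let $d=(s,t,p)$ range over the linear space defined by $(s_a)_{11}=0$ and $t_ae_1=0$. The $F$-term condition plays no role in solving $\mathcal E=0$.

Choose a smooth cutoff $\chi(\rho)$, equal to $0$ for $\rho\le1$ and to $1$ for $\rho\ge2$. Choose a smooth positive $q(\rho)$, constant near $0$ and equal to $\rho$ for $\rho\ge1$. Let $(A^0,\Phi^0)$ be the transform of $(0,\Lambda\cdot\Psi(z))$ by the smooth matrix
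$$g^0=\Lambda(e^{i\theta})\,\gamma(\Psi(z))^{\chi}\,\Lambda(e^{-i\theta})\,\Lambda(1/q).$$

For $\rho\ge2$ we have $\Phi^0=\Lambda(e^{i\theta})\gamma(\Psi)\cdot\Psi$, so $\mu=0$. Apart from the unitary factor $\Lambda(e^{i\theta})$, the fields there are built from $\gamma(\Psi)$ and $\Psi$, which are smooth functions of $1/z$. Consequently
$$D_i\Phi^0=O(\rho^{-2}),\qquad \mathcal E^0=B^0=O(\rho^{-4}),\qquad \int\mathrm{tr}B^0\,d^2x=2\pi .$$
The bounds persist under differentiation in $z,\bar z$ and $d$. If $t=p=0$, the reference is exactly the vacuum for $\rho\ge2$.

We seek a solution $e^u\cdot(A^0,\Phi^0)$ with $u$ in the Sobolev spaces $W^m=W^{m,2}(\mathbf R^2)$, $m\ge3$. For $d=0$ and $g_1=g_2$ there is one. It is the abelian unit vortex embedded in the first color, which exists and decays exponentially [18]. Join this point to the desired $(d,g_1)$ by a segment. We show that the solvable points of the segment form an open and closed set.

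**Openness.** The map $(u,d,g_1)\mapsto\mathcal E$ is smooth from $W^m$ and the parameters to $W^{m-2}$. At a solution its derivative in $u$ is $\delta u\mapsto Lw$, where $\delta(e^{2u})=2e^uwe^u$. The unitary part of the variation only conjugates $\mathcal E=0$. The map $\delta u\mapsto w$ is invertible.

The operator $L$ is symmetric, and
$$\int\langle w,Lw\rangle=\int\big(|D_iw|^2+2|w\Phi|^2\big)\ \ge\ c\int\big(|D_iw|^2+|w|^2\big).$$
Indeed, $|w\Phi|\ge c'|w|$ outside a disc, and the Kato and Poincaré inequalities control $w$ inside it. So $L:W^m\to W^{m-2}$ is invertible. The implicit function theorem gives openness. It also gives smooth dependence of $u$ on $d$ in every $W^m$.

**Closedness.** All constants below are uniform along the segment.

Let $\kappa$ be the constant following (3.4) for the region $\rho\ge2$, and let $C_0=\sup|\mathcal E^0|$. Choose $R\ge2$ so that $|\mathcal E^0|\le\kappa/4$ for $\rho\ge R$. Take a radial, compactly supported function $k\ge0$ with
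$$\Delta k\le-C_0-1\quad(\rho\le R),\qquad \Delta k\le\kappa/2\quad\text{everywhere}.$$
It is obtained by spreading the compensating positive part of $\Delta k$ over a wide annulus.

Suppose $|u|-k$ exceeded $1$ somewhere. Since $u\to0$ at infinity, it would have a maximum at a point where $|u|>1$. There (3.4) gives $\Delta(|u|-k)>0$, both for $\rho\le R$ and for $\rho\ge R$. This is impossible, so $|u|\le1+\max k$.

For $\rho\ge2$, inequality (3.4) now reads $\Delta|u|\ge\kappa'|u|-C\rho^{-4}$, with $\kappa'>0$. Comparison with a large multiple of $\rho^{-4}$ gives $u=O(\rho^{-4})$. If $t=p=0$ the source term is absent, and comparison with a multiple of $e^{-\sqrt{\kappa'}\rho}$ gives exponential decay.

Next we bound derivatives. Since $u$ is bounded, so are $\Phi$ and $B=-\Gamma\mu$. On any unit disc, put the solution in radial gauge, where $A$ is bounded. The transformation $g$ from the reference to this gauge is bounded and satisfies
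$$\partial_{\bar z}g=i\,(A_{\bar z}\,g-g\,A^0_{\bar z}).$$
The Calderón–Zygmund estimate bounds $\nabla g$ on a smaller disc, in every Lebesgue space of finite exponent. The same then holds for $\nabla h$, where $h=g^\dagger g=e^{2u}$.

The equation $\mathcal E=0$ expresses $\Delta h$ by terms at most quadratic in $\nabla h$. Elliptic bootstrapping therefore bounds all derivatives of $u$ uniformly on the plane. Interpolating with the decay of $u$, every derivative is $O(\rho^{-3})$, and exponentially small if $t=p=0$. The solutions are thus precompact in each $W^m$, which proves closedness.

**Tension and tails.** We have $\mathrm{tr}B=\mathrm{tr}B^0-\Delta\,\mathrm{tr}\,u$, so the flux is $2\pi$. The boundary term dropped in (2.2) vanishes, because $D_i\Phi=O(\rho^{-2})$. Hence $T=2\pi\xi$, and Theorem 1(b) follows.

Exponential decay at zero residue was shown above. Near the vacuum orbit, $\Psi$ is a smooth gauge-invariant function of $\Phi$. A nonzero residue therefore keeps $\Phi$ at distance at least $c/\rho$ from that orbit. Likewise, a variation of the residue has $|\delta\Phi|\ge c/\rho$ in every gauge, so its norm diverges. This proves Theorem 1(c).

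### 3.4 The worldsheet metric

Consider local vortices at $z_0=0$. Let $y^I$ be holomorphic coordinates on $X$. After a flavor rotation we can write, locally,
$$n=\begin{pmatrix}1\\ b(y)\end{pmatrix},\qquad 
H^{hol}=\begin{pmatrix}z&0\\-b(y)&\mathbf 1\end{pmatrix},\qquad 
\Phi^{hol}=H^{hol}\cdot\Psi_s .$$
Because $[n]\in X$, the field $\Phi^{hol}$ is holomorphic in $(z,y)$.

The vortex is the transform of $(0,\Phi^{hol})$ by a matrix $g(z,y)$, which can be taken smooth. To see this, rotate $[n]$ to $[e_1]$ by a smooth $U(y)\in SU(N)$, and use the smooth dependence on $d=(U^TsU,0,0)$. The same argument shows that $H^\dagger H-\gamma_s^2$ is a smooth function of $y$ with values in every $W^m$.

We work in the holomorphic frame. Adjoints and norms are taken with $h=g^\dagger g$, and
$$D_{\bar z}=\partial_{\bar z},\qquad D_z=\partial_z+a_z,\qquad D_{\bar I}=\partial_{\bar I},\qquad D_I=\partial_I+a_I,$$
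where $a_z=h^{-1}\partial_zh$ and $a_I=h^{-1}\partial_Ih$. The equation $\mathcal E=0$ becomes $2\partial_{\bar z}a_z=\Gamma\mu$.

Up to a gauge transformation, the variation along $y^I$ is
$$(\delta D_{\bar z},\ \delta\Phi)=(-\partial_{\bar z}a_I,\ D_I\Phi).$$
Apply $D_I$ to the equation $2\partial_{\bar z}a_z=\Gamma\mu$. Using $[D_I,D_z]=0$ and $D_{\bar I}\Phi=0$, we get
$$2\langle u,D_z\partial_{\bar z}a_I\rangle=(u\Phi,D_I\Phi)\qquad\text{for every complex matrix }u. \tag{3.5}$$
This is Gauss's law: the variation is orthogonal to the gauge orbit. When $y$ depends on the worldsheet coordinates, the kinetic term is therefore $G_{I\bar J}\,\partial y^I\partial\bar y^J$, with
$$G_{I\bar J}=\int d^2x\,\Big[2\langle\partial_{\bar z}a_J,\partial_{\bar z}a_I\rangle+(D_J\Phi,D_I\Phi)\Big]. \tag{3.6}$$

Away from $z=0$ we have $D_I\Phi=w_I\Phi$, where
$$w_I=a_I+\partial_IH^{hol}\,(H^{hol})^{-1}=a_I+\frac{\nu_I}{z},\qquad \nu_I=-\partial_In\;e_1^T. \tag{3.7}$$
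In the unitary frame $w_I$ equals $H^{\dagger-1}\partial_I(H^\dagger H)H^{-1}$. So $w_I$ and its derivatives are square integrable at infinity, and (3.6) is finite.

The metric is also positive definite. A null vector would have $w\Phi=0$, hence $w=0$ away from the core. This contradicts the pole in (3.7).

Now use (3.5) with $u=w_J$. For $z\neq0$ the integrand of (3.6) becomes $2\partial_z\langle w_J,\partial_{\bar z}w_I\rangle$. Only the pole contributes to its integral:
$$G_{I\bar J}=-2\pi\,\langle\nu_J,\partial_{\bar z}a_I\rangle\big|_{z=0}.$$
The matrix $G$ is Hermitian, and the adjoint of $\partial_{\bar z}a_J$ is $\partial_{\bar J}a_z$. Also, $\nu_I$ is traceless and holomorphic in $y$. Therefore
$$G_{I\bar J}=-\beta\,\mathrm{tr}\big(\nu_I\,\partial_{\bar J}a_z\big)\big|_{z=0}=\beta\,\partial_{\bar J}\big[e_1^T\,a_z(0,y)\,\partial_In\big]. \tag{3.8}$$

This has a gauge-invariant form. At the core, the image of $H$ is a hyperplane, and $(D_zH)n$ does not lie in it. Define a linear form $\ell$ on flavor space by
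$$(D_zH)\,x\equiv\ell(x)\,(D_zH)\,n\quad\mathrm{mod}\ \mathrm{Im}\,H\qquad\text{at }z=0 .$$
In our frame $\mathrm{Im}\,H=\ker e_1^T$, $(D_zH)n=e_1$ and $(D_zH)\partial_In=a_z\partial_In$. So (3.8) says
$$\boxed{\,G_{I\bar J}=\frac{2\pi}{g_2^2}\;\partial_{\bar J}\big[\ell(\partial_In)\big]\,} \tag{3.9}$$

We have $\ell(n)=1$, and $\ell$ scales inversely to $n$. Hence
$$\eta=\Big(\ell-\frac{n^\dagger}{|n|^2}\Big)(\partial n)$$
is unchanged by rescaling $n$, and is a smooth $(1,0)$-form on all of $X$. Equation (3.9) becomes
$$\omega=\beta\Big(\omega_{FS}-\frac i{2\pi}\bar\partial\eta\Big). \tag{3.10}$$
Thus $\omega$ is real and $\bar\partial$-closed, so it is closed. The difference $\omega-\beta\omega_{FS}$ is closed and $\bar\partial$-exact. By the $\partial\bar\partial$-lemma it is exact, which gives the Kähler class.

For $s=0$, uniqueness makes the vortex invariant under the flavor transformations that preserve $[n]$. This forces $\ell=n^\dagger/|n|^2$, and (3.9) reproduces the known Fubini–Study action [2, 5].

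For $s\to\epsilon s$, the form $\ell$ depends smoothly on $d=(\epsilon U^TsU,0,0)$. Since $X$ is compact, $\eta=O(\epsilon)$ in every $C^m$ norm. This proves Theorem 2.

### 3.5 Every variety occurs

Let a projective variety be defined by forms of degree at most $2j$. Multiplying by monomials, we may assume that all have degree $2j$. Under the Veronese embedding of degree $j$ these forms become quadrics. The image of the ambient projective space is itself an intersection of quadrics. Taking all these quadrics as the $s_a$ realizes the variety in the form (2.6). For example, every quintic threefold arises with $N=35$.

Now let $X$ be smooth and let $\omega_0$ be a Kähler form in an integral class. Then $\omega_0$ is the curvature form of an ample Hermitian line bundle $\mathcal L$. Let $\iota_m$ be the embedding defined by an $L^2$-orthonormal basis of $H^0(X,\mathcal L^m)$. We use two known facts.

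1. For infinitely many $m$, the image $\iota_m(X)$ is an intersection of quadrics [19].
2. As $m\to\infty$, $\frac1m\iota_m^*\omega_{FS}\to\omega_0$ in $C^\infty$ [20].

For each $m$ in the first statement, take these quadrics, multiplied by $\epsilon_m$, as the vacuum data. By Theorem 2 we can choose $\epsilon_m$ so small that $\omega/(m\beta)$ is within $1/m$ of $\frac1m\iota_m^*\omega_{FS}$ in $C^m$. Then $\omega/(m\beta)\to\omega_0$. This proves Theorem 3.

If $c_1(X)=0$, Yau's theorem [21] allows $\omega_0$ to be Ricci-flat.

The simplest examples come from generic $s$:

| Gauge group | $M$ | Internal space |
|---|---|---|
| $U(N)$ | 0 | $\mathbf{CP}^{N-1}$ |
| $U(N)$ | 1 | quadric of dimension $N-2$ |
| $U(4)$ | 2 | elliptic curve |
| $U(5)$ | 3 | curve of genus 5 |
| $U(6)$ | 3 | K3 surface of degree 8 |
| $U(8)$ | 4 | Calabi–Yau threefold of degree 16 |

The last three spaces have no holomorphic vector fields. Their moduli therefore cannot be generated by any symmetry of the theory.

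### 3.6 A check, and some subtleties

Suppose the $M$ quadrics intersect transversally. Then the vectors $s_an$ are independent, and (3.1) forces $p=0$. The full moduli space at fixed position is the total space of
$$(\mathrm{Sym}^2Q^*)^{\oplus M}\to X,\qquad Q=\mathbf C^N/\mathcal O(-1).$$
In units of the hyperplane class, $c_1(X)=N-2M$ and $c_1(\mathrm{Sym}^2Q^*)=-N$. The first Chern class of the total space is
$$(N-2M)-MN=N-M(N+2).$$
This is exactly the four-dimensional coefficient (2.4). The agreement between worldsheet and bulk beta functions, known for fundamental matter [22], thus extends to the tensors.

The scope of the results should be kept in mind.

- They concern the classical equations at unit flux.
- For singular $X$, Theorem 1 holds as stated, and formula (3.9) holds on the smooth locus.
- The vacuum lies on a Higgs branch, so the bulk contains massless fields. The same is true of the models with four or five flavors in [1, 2]. We do not claim that these fields decouple from the worldsheet in the quantum theory.

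## 4. Lessons for non-abelian superconductors

1. The orientational moduli of a vortex do not require color-flavor symmetry. They persist when the vacuum breaks it, and $\mathbf{CP}^{N-1}$ is the case with no tensor condensate.
2. The two kinds of geometric data have different origins. The Higgs vacuum fixes the complex structure of the internal space, and the non-abelian gauge coupling fixes its Kähler class.
3. Neither the tension $2\pi\xi$ nor the coupling $\beta=2\pi/g_2^2$ depends on the condensates, although the internal space can be any projective variety.

The $U(8)$ example gives a string in four dimensions whose normalizable moduli are its position and a point of a compact Calabi–Yau threefold. It is a compact counterpart of the conifold string of [10]. Its quantum dynamics remains an open problem.
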